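\documentclass[leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\z{\mathbf{z}}
\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\bet{\boldsymbol{\eta}}
\newcommand\bmu{\boldsymbol{\mu}}
\newcommand\bE{\mathbf{E}}
\newcommand\bL{\mathbf{L}}
\newcommand\bN{\mathbf{N}}
\newcommand\bh{\mathbf{h}}
\newcommand\bu{\mathbf{u}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Riesz transforms and $H^1$ without atoms]
{A short proof of the Riesz transform characterization\\
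of the Hardy space $H^1$\\
in the rational Dunkl and Bessel settings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Dziuba\'nski's theorem that the Riesz transforms characterize the Hardy space $H^1$ of the Dunkl heat semigroup for the group $\mathbb Z_2^n$. Both implications are proved directly, by comparison with a positive harmonic function. The proof needs no atomic decomposition, no multiplier theorem and no theory of spaces of homogeneous type.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Dunkl operators \cite{Dunkl} are commuting deformations of the partial derivatives, built from a finite reflection group. We first fix notation and recall the standard facts that will be used. They can be found in \cite{dJ}, \cite{RoeslerHeat} and in the lecture notes \cite{RoeslerNotes}.

Fix $n\ge1$ and $k_1,\dots,k_n\ge0$. Let $\sigma_j$ change the sign of the $j$th coordinate in $\R^n$, and let $\cG$ be the group generated by $\sigma_1,\dots,\sigma_n$. A function is called \emph{invariant} if it is $\cG$-invariant. Put
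\[
D_jf(\x)=\partial_jf(\x)+\frac{k_j}{x_j}\bigl[f(\x)-f(\sigma_j\x)\bigr],
\qquad
d\bmu(\x)=\prod_{j=1}^n|x_j|^{2k_j}\,d\x,
\]
and $\bN=n+2\sum_jk_j$. We write $L^p$ and $\|\cdot\|_p$ for $L^p(\R^n,d\bmu)$ and its norm. The operators $D_j$ preserve smoothness and are skew-symmetric with respect to $\bmu$. The Dunkl kernel is
\begin{equation}\label{E}
\bE(\x,\y)=\int_{[-1,1]^n}\exp\Bigl(\sum_{j=1}^n\eta_jx_jy_j\Bigr)\,d\nu(\bet).
\end{equation}
Here $\nu$ is the product of the probability measures with densities proportional to $(1-\eta_j)^{k_j-1}(1+\eta_j)^{k_j}$; when $k_j=0$, the $j$th factor is the unit mass at $1$. The kernel satisfies $D_j\bE(\cdot,\y)=y_j\bE(\cdot,\y)$. The Dunkl transform
\[
\cF f(\bxi)=c^{-1}\int f(\x)\,\bE(\x,-i\bxi)\,d\bmu(\x),
\qquad c=\int e^{-|\x|^2/2}\,d\bmu(\x),
\]
is unitary on $L^2$, with $\cF^{-1}f(\x)=\cF f(-\x)$. It preserves the Schwartz class and maps $L^1$ injectively into $C_0(\R^n)$.

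The Dunkl Laplacian
\begin{equation}\label{L}
\bL f=\sum_{j=1}^nD_j^2f
=\sum_{j=1}^n\Bigl\{\partial_j^2f+\frac{2k_j}{x_j}\,\partial_jf-\frac{k_j}{x_j^2}\,(f-f\circ\sigma_j)\Bigr\}
\end{equation}
corresponds to the multiplier $-|\bxi|^2$. It generates a symmetric Markov semigroup $e^{t\bL}$, strongly continuous on $L^p$ for $1\le p<\infty$, with kernel
\begin{equation}\label{heat}
\bh_t(\x,\y)=c^{-1}(2t)^{-\bN/2}e^{-(|\x|^2+|\y|^2)/4t}\,
\bE\Bigl(\frac{\x}{\sqrt{2t}},\frac{\y}{\sqrt{2t}}\Bigr).
\end{equation}
Let $\bh_*f=\sup_{t>0}|e^{t\bL}f|$. The Hardy space is $H^1_{\max,\bL}=\{f\in L^1:\bh_*f\in L^1\}$, with norm $\|\bh_*f\|_1$.

The Riesz transform $\cR_j=D_j(-\bL)^{-1/2}$ has the multiplier $i\xi_j/|\bxi|$. Thus, for $f\in L^1$, the statement $\cR_jf\in L^1$ means that $i\xi_j|\bxi|^{-1}\cF f(\bxi)$ is the Dunkl transform of an integrable function. We shall prove the following theorem of Dziuba\'nski \cite{Dz}.

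\begin{theorem}\label{main}
A function $f\in L^1$ lies in $H^1_{\max,\bL}$ if and only if $\cR_1f,\dots,\cR_nf\in L^1$. In that case
\begin{equation}\label{maineq}
C^{-1}\|\bh_*f\|_1\le\|f\|_1+\sum_{j=1}^n\|\cR_jf\|_1\le C\|\bh_*f\|_1,
\end{equation}
where $C$ depends only on $n$ and $k_1,\dots,k_n$.
\end{theorem}

As observed in \cite{Dz}, this contains the corresponding result for the Bessel operator $\mathbb L=\sum_j(\partial_j^2+2k_jx_j^{-1}\partial_j)$ on $((0,\infty)^n,d\bmu)$, whose heat kernel is $\sum_{\sigma\in\cG}\bh_t(\x,\sigma\y)$. Let $R_j=\partial_j(-\mathbb L)^{-1/2}$. For integrable $f$, we understand $R_jf$ as the limit in $L^1((0,\infty)^n,d\bmu)$ of $R_je^{-t\sqrt{-\mathbb L}}f$ as $t\to0$, and call $R_jf$ integrable when this limit exists.

\begin{theorem}\label{Bessel}
Let $f\in L^1((0,\infty)^n,d\bmu)$. Then $\sup_{t>0}|e^{t\mathbb L}f|$ is integrable if and only if $R_1f,\dots,R_nf$ are integrable. In that case, with norms taken on $(0,\infty)^n$,
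\[
\Bigl\|\sup_{t>0}|e^{t\mathbb L}f|\Bigr\|_1\asymp\|f\|_1+\sum_{j=1}^n\|R_jf\|_1 .
\]
\end{theorem}

When all $k_j$ vanish, Theorem \ref{main} is due to Stein and Weiss \cite{SW} and Fefferman and Stein \cite{FS}. The proof in \cite{Dz} passes through atoms in both directions. For the first inequality in \eqref{maineq}, a subharmonicity argument controls the Poisson maximal function. The heat maximal function is then reached through Uchiyama's theorem \cite{Uchiyama}, applied to truncated Poisson and heat kernels with the help of the size and regularity estimates of \cite{ABDH}. The second inequality comes from the multiplier theorem of \cite{ABDH}, which rests on the atomic decomposition. The extension to all root systems in \cite{ADH} also uses atoms for both inequalities. The later proof in \cite{DH}, which covers more general systems of singular integrals, replaces subharmonicity by a constructive decomposition of BMO functions.

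We keep one step of \cite{Dz}: the Stein--Weiss majorization, applied to a conjugate system summed over the orbits of $\cG$. Its proof is shortened in Sections \ref{SecCR} and \ref{SecMax}, where an explicit computation replaces a compactness argument and a second derivative test replaces the strong maximum principle. All the real-variable theory is replaced by one pointwise inequality (Lemma \ref{key}), two identities for $\cosh\lambda$, and an integration by parts (Lemma \ref{Green}). Beyond the facts recalled above, the only result we quote is the $L^p$ maximal theorem for symmetric Markov semigroups, $p>1$.

\section{Poisson semigroup}

For $\bet\in[-1,1]^n$ define $A=A(\x,\y,\bet)\ge0$ by
\[
A^2=|\x|^2+|\y|^2-2\sum_j\eta_jx_jy_j
=\sum_j(x_j-\eta_jy_j)^2+\sum_j(1-\eta_j^2)y_j^2 .
\]
These two expressions show that
\begin{equation}\label{A}
A\ge d(\x,\y):=\min_{\sigma\in\cG}|\x-\sigma\y|,
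\qquad A\text{ is $1$-Lipschitz in }\x .
\end{equation}
By \eqref{E} and \eqref{heat},
\begin{equation}\label{heatA}
\bh_t(\x,\y)=c^{-1}(2t)^{-\bN/2}\int e^{-A^2/4t}\,d\nu(\bet).
\end{equation}
The Poisson semigroup is an average of heat operators:
\[
P_t=e^{-t\sqrt{-\bL}}=\frac1{\sqrt\pi}\int_0^\infty e^{-r}\,e^{(t^2/4r)\bL}\,\frac{dr}{\sqrt r}.
\]
Hence it is again a symmetric Markov semigroup, strongly continuous on $L^p$ for $1\le p<\infty$, and it commutes with $\cG$. Inserting \eqref{heatA}, we find its kernel:
\begin{equation}\label{PoissonA}
P_t(\x,\y)=c'\,t^{-\bN}\int\Bigl(1+\frac{A^2}{t^2}\Bigr)^{-\frac{\bN+1}2}d\nu
\asymp t^{-\bN}\int\Bigl(1+\frac At\Bigr)^{-\bN-1}d\nu .
\end{equation}
The maximal function $P_*f=\sup_{t>0}|P_tf|$ is at most $\bh_*f$. Together with strong continuity, this gives
\begin{equation}\label{trivial}
\|f\|_1\le\|P_*f\|_1\le\|\bh_*f\|_1\qquad(f\in L^1).
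\end{equation}
The maximal operator of a symmetric Markov semigroup is bounded on $L^p$ for $1<p<\infty$ (see \cite[Chapter III, Section 3]{Stein}), so
\begin{equation}\label{maximal}
\|P_*g\|_p\le C_p\|g\|_p\qquad(1<p<\infty).
\end{equation}

On $(0,\infty)\times\R^n$ let $\cL=\partial_t^2+\bL$. We call a smooth function $v$ \emph{harmonic} if $\cL v=0$.

\begin{lemma}\label{basic}
{\rm(a)} If $g\in L^2$, then $P_tg(\x)$ is harmonic.

{\rm(b)} If $g\in C_0(\R^n)$, then $P_tg(\x)$, with $P_0g=g$, belongs to $C_0([0,\infty)\times\R^n)$.
\end{lemma}

\begin{proof}
By \eqref{E}, $|\partial_{\x}^\alpha\bE(\x,i\bxi)|\le|\bxi|^{|\alpha|}$. So $P_tg=\cF^{-1}(e^{-t|\bxi|}\cF g)$ may be differentiated under the integral sign, which gives (a). If $g$ is a Schwartz function, then $t\mapsto e^{-t|\bxi|}\cF g$ is continuous from $[0,\infty)$ to $L^1$ and tends to $0$ at infinity. Since $\cF^{-1}:L^1\to C_0$ is bounded, (b) holds for such $g$. The general case follows by uniform approximation.
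\end{proof}

\section{Key lemma}

Let $m$ be a function on $[0,\infty)$ such that $m(|\bxi|)$ is a Schwartz function on $\R^n$. The operator $m(t\sqrt{-\bL})$ acts on $L^1$ through the kernel
\[
m_t(\x,\y)=c^{-2}\int m(t|\bxi|)\,\bE(\x,i\bxi)\,\bE(\y,-i\bxi)\,d\bmu(\bxi).
\]
The function $\phi(r)=m_1((r,0,\dots,0),0)$ decreases rapidly, because $\cF^{-1}$ preserves the Schwartz class. R\"osler's formula \cite{RoeslerRadial} states that
\begin{equation}\label{radial}
m_t(\x,\y)=t^{-\bN}\int\phi(A/t)\,d\nu(\bet).
\end{equation}
It can be checked as follows. For fixed $t,\x,\y$, both sides are bounded linear functionals of $m\in L^1((0,\infty),\lambda^{\bN-1}d\lambda)$. By \eqref{heatA} they agree on the Gaussians $e^{-s\lambda^2}$, $s>0$. These span a dense subspace, by the uniqueness theorem for the Laplace transform.

Formula \eqref{radial} and the properties \eqref{A} are familiar tools for estimating Dunkl kernels; see \cite{ADH}, \cite{JL}. We use them only to compare one kernel with another, so the actual size of the kernels is never needed.

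\begin{lemma}\label{key}
Let $m$ be as above and let $p>0$. There is a constant $C$ such that, for every bounded invariant function $g\ge0$,
\[
|m_t(\x,\y)|\,\bigl(P_sg(\y)\bigr)^p\le C\,P_t(\x,\y)\,\bigl(P_tg(\x)\bigr)^p
\]
whenever $\x,\y\in\R^n$, $t>0$ and $t/2\le s\le2t$.
\end{lemma}

\begin{proof}
The Lipschitz property in \eqref{A} gives
\[
1+\frac{A(\x,\z,\bet)}t\le\Bigl(1+\frac{|\x-\y|}t\Bigr)\Bigl(1+\frac{A(\y,\z,\bet)}t\Bigr).
\]
Hence $P_s(\y,\z)\le C(1+|\x-\y|/t)^{\bN+1}P_t(\x,\z)$, by \eqref{PoissonA}. Integrate against $g(\z)\,d\bmu(\z)$. Since $P_sg$ is invariant, we may replace $\y$ by the point of its orbit nearest to $\x$. This yields the Harnack inequality
\[
P_sg(\y)\le C\Bigl(1+\frac{d(\x,\y)}t\Bigr)^{\bN+1}P_tg(\x).
\]
Finally, since $d(\x,\y)\le A$ and $\phi$ decreases rapidly, \eqref{radial} and \eqref{PoissonA} give
\begin{align*}
|m_t(\x,\y)|\Bigl(1+\frac{d(\x,\y)}t\Bigr)^{p(\bN+1)}
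&\le t^{-\bN}\int\Bigl|\phi\Bigl(\frac At\Bigr)\Bigr|\Bigl(1+\frac At\Bigr)^{p(\bN+1)}d\nu\\
&\le C\,P_t(\x,\y).\qedhere
\end{align*}
\end{proof}

We apply the lemma once for each inequality in \eqref{maineq}. The first application transfers a majorant from the Poisson semigroup to the heat semigroup.

\begin{proposition}\label{transfer}
Let $f\in L^1$, $p>0$, and let $g\ge0$ be bounded and invariant. If $|P_tf|\le(P_tg)^p$ for all $t>0$, then $|e^{t^2\bL}f|\le C_p(P_tg)^p$ for all $t>0$.
\end{proposition}

\begin{proof}
Put $m(\lambda)=2e^{-\lambda^2}\cosh\lambda$ and $\widetilde m(\lambda)=e^{-\lambda^2}$. Both give Schwartz functions on $\R^n$, since $\cosh|\bxi|$ is an entire function of $|\bxi|^2$. The identity
\[
e^{-\lambda^2}=m(\lambda)\,e^{-\lambda}-\widetilde m(\lambda)\,e^{-2\lambda},
\]
taken at $\lambda=t|\bxi|$, shows that
\[
e^{t^2\bL}f(\x)=\int\bigl\{m_t(\x,\y)P_tf(\y)-\widetilde m_t(\x,\y)P_{2t}f(\y)\bigr\}\,d\bmu(\y).
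\]
By Lemma \ref{key}, the integrand is bounded in absolute value by $CP_t(\x,\y)(P_tg(\x))^p$. It remains to use $P_t1=1$.
\end{proof}

The second application produces a majorant from the maximal function. It combines the Poisson formula for a strip with the absorption argument known from the sub-mean value inequality for $|u|^p$ in \cite{FS} and from Peetre's maximal inequality \cite{Peetre}.

\begin{proposition}\label{majorant}
Let $f\in L^1\cap L^\infty$, and let $g\ge0$ be bounded and invariant. If $P_*f\le g^2$, then $|P_tf|\le C_1(P_tg)^2$ for all $t>0$, with $C_1$ independent of $f$ and $g$.
\end{proposition}

\begin{proof}
Replacing $g$ by $g+\delta$ and letting $\delta\to0$ at the end, we may assume that $\inf g>0$. Then
\[
K=\sup_{t,\x}\frac{|P_tf(\x)|}{(P_tg(\x))^2}<\infty .
\]
The geometric mean of the bounds $|P_sf|\le K(P_sg)^2$ and $|P_sf|\le g^2$ is
\[
|P_sf|\le K^{1/2}\,g\,P_sg\qquad(s>0).
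\]
Now take $m(\lambda)=1/(2\cosh(\lambda/2))$. Then $m(|\bxi|)$ is a Schwartz function and
\[
e^{-\lambda}=m(\lambda)\bigl(e^{-\lambda/2}+e^{-3\lambda/2}\bigr).
\]
Using this identity and Lemma \ref{key} with $p=1$, we get
\begin{align*}
|P_tf(\x)|&\le\int|m_t(\x,\y)|\bigl(|P_{t/2}f(\y)|+|P_{3t/2}f(\y)|\bigr)\,d\bmu(\y)\\
&\le CK^{1/2}P_tg(\x)\int P_t(\x,\y)g(\y)\,d\bmu(\y)=CK^{1/2}\bigl(P_tg(\x)\bigr)^2 .
\end{align*}
Thus $K\le CK^{1/2}$, that is, $K\le C^2$.
\end{proof}

\section{Riesz transforms and Cauchy--Riemann equations}\label{SecCR}

Write $D_0=\partial_0=\partial_t$, $\nabla=(\partial_0,\dots,\partial_n)$ and $D=(D_0,\dots,D_n)$. We compute off the coordinate hyperplanes; the resulting formulas extend to them by continuity. Let $v$ and $w$ be smooth and real, with $w$ positive and invariant. By \eqref{L}, the usual product and chain rules hold:
\begin{equation}\label{rules}
\begin{aligned}
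\cL(wv)&=w\,\cL v+2\nabla w\cdot\nabla v+v\,\cL w,\\
\cL(w^a)&=aw^{a-1}\cL w+a(a-1)w^{a-2}|\nabla w|^2 .
\end{aligned}
\end{equation}
Also by \eqref{L}, $\cL(v^2)=2v\,\cL v+2\Gamma(v)$, where
\[
\Gamma(v)=|\nabla v|^2+\sum_{j=1}^n\frac{k_j}{2x_j^2}\,(v-v\circ\sigma_j)^2 .
\]
Since $2k_j\le\bN$, the definition of $D_j$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{Gamma}
\Gamma(v)\ge|\nabla v|^2+\frac1{\bN}\,|Dv-\nabla v|^2\ge\frac{|Dv|^2}{\bN+1}.
\end{equation}

For a real function $f\in L^1$ define $\bu=(u_0,\dots,u_n)$ and $F$ by
\begin{equation}\label{system}
u_0=P_tf,\qquad u_j=-\cR_jP_tf,\qquad
F(t,\x)=\Bigl(\sum_{\sigma\in\cG}|\bu(t,\sigma\x)|^2\Bigr)^{1/2}.
\end{equation}
In terms of $\zeta=(-|\bxi|,i\xi_1,\dots,i\xi_n)$, this means
\[
u_\ell(t,\cdot)=-\cF^{-1}\bigl(\zeta_\ell|\bxi|^{-1}e^{-t|\bxi|}\cF f\bigr)\qquad(0\le\ell\le n).
\]
So $u_\ell$ is smooth and $u_\ell(t,\cdot)\in C_0\cap L^2$. It is real because $\overline{\zeta(\bxi)}=\zeta(-\bxi)$. The operator $D_j$ multiplies the integrand by $\zeta_j$, and $\sum_j\zeta_j^2=0$. Hence each $u_\ell$ is harmonic, and the matrix $(D_ju_\ell)_{j,\ell=0}^n$ is symmetric with trace zero. These are the Cauchy--Riemann equations.

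From now on
\[
q=1-\frac1{(n+1)(\bN+1)},\qquad p=\frac1q\in(1,2).
\]
The next statement is a version, with an explicit exponent, of the subharmonicity theorem of \cite{Dz}.

\begin{proposition}\label{subharmonic}
For every $\delta>0$ we have $\cL\bigl((F^2+\delta^2)^{q/2}\bigr)\ge0$.
\end{proposition}

\begin{proof}
Fix a point, and let $B=(\partial_ju_\ell)_{j,\ell}$, $S=(D_ju_\ell)_{j,\ell}$ and $\Gamma=\sum_\ell\Gamma(u_\ell)$. With $\|\cdot\|$ the Hilbert--Schmidt norm, \eqref{Gamma} gives
\[
\Gamma\ge\|B\|^2+\bN^{-1}\|B-S\|^2 .
\]
Let $e\in\R^{n+1}$ be a unit vector, $b=Be$ and $M=be^{T}$. Then $\|M-B\|^2=\|B\|^2-|b|^2$.

Since $S$ is symmetric with trace zero, $M-S$ and $M$ have the same orthogonal projections onto the antisymmetric matrices and onto the scalar matrices. These projections are orthogonal to each other, with squared norms $\frac12(|b|^2-(b\cdot e)^2)$ and $\frac1{n+1}(b\cdot e)^2$. Therefore
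\begin{align*}
\frac{|b|^2}{n+1}\le\|M-S\|^2
&\le(\bN+1)\bigl(\|M-B\|^2+\bN^{-1}\|B-S\|^2\bigr)\\
&\le(\bN+1)\bigl(\Gamma-|b|^2\bigr).
\end{align*}
In other words, $(2-q)|Be|^2\le\Gamma$ for every unit vector $e$.

The function $\rho=|\bu|^2$ has $\nabla\rho=2B\bu$ and $\cL\rho=2\Gamma$. It follows that
\[
\cL\rho\ge0,\qquad(2-q)|\nabla\rho|^2\le2\rho\,\cL\rho .
\]
The same inequalities hold for each $\rho\circ\sigma$ and for the constant $\delta^2$. By the Cauchy--Schwarz inequality they hold for the sum $Q=F^2+\delta^2$ of these functions. As $Q$ is invariant, \eqref{rules} yields
\[
\cL(Q^{q/2})=\frac q4\,Q^{q/2-2}\bigl(2Q\,\cL Q-(2-q)|\nabla Q|^2\bigr)\ge0.\qedhere
\]
\end{proof}

\section{Maximum principle and Green's formula}\label{SecMax}

\begin{proposition}\label{maxprinciple}
Let $F$ be given by \eqref{system}. Suppose that $F(\eps,\cdot)\in L^1$ for some $\eps>0$, and put $g=F(\eps,\cdot)^q$. Then $F(t+\eps,\cdot)\le(P_tg)^p$ for all $t>0$.
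\end{proposition}

\begin{proof}
The function $g$ is invariant and lies in $C_0\cap L^p\subset L^2$. Fix $\delta>0$ and set
\[
V(t,\x)=\bigl(F(t+\eps,\x)^2+\delta^2\bigr)^{q/2}-\delta^q-P_tg(\x).
\]
Since $u_\ell(t+\eps,\cdot)=P_t(u_\ell(\eps,\cdot))$, Lemma \ref{basic} shows that $V\in C_0([0,\infty)\times\R^n)$. Moreover $V$ is invariant, $V(0,\cdot)\le0$, and $\cL V\ge0$ by Proposition \ref{subharmonic}.

Suppose that $\sup V=2\theta>0$, and let $W=V+\theta e^{-t}$. Then $\sup W\ge2\theta$, whereas $W\le\theta$ for $t=0$ and $\limsup W\le\theta$ at infinity. So $W$ attains its maximum at a point with $t>0$. At this point $\nabla W=0$ and $\partial_j^2W\le0$ for $0\le j\le n$. Since $W$ is invariant, $D_j^2W$ equals $\partial_j^2W$ there if $x_j\ne0$, and $(1+2k_j)\partial_j^2W$ if $x_j=0$. Thus $\cL W\le0$ at this point, which contradicts $\cL W\ge\theta e^{-t}>0$. Hence $V\le0$, and we let $\delta\to0$.
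\end{proof}

The following estimate takes the place of square functions and Carleson measures. The method, which is to bound the integrand by the Laplacian of an explicit function, is that of Uchiyama's lemma in the unit disc; see \cite{Knese}, \cite{PTW}.

\begin{lemma}\label{Green}
Let $g\in L^2$ be nonnegative, invariant and nonzero, and put $w=P_tg$. Let $a\in\{-2,2\}$, and let $v$ be a real harmonic function with $w^av^2\le w^2$. Then
\[
\int_0^\infty\!\!\int t\,w^a\,|Dv|^2\,d\bmu\,dt\le36(\bN+1)\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
The function $w$ is positive, invariant and harmonic. By \eqref{rules},
\[
\cL(w^av^2)=2w^a\Gamma(v)+4a\,w^{a-1}v\,\nabla w\cdot\nabla v+a(a-1)w^{a-2}v^2|\nabla w|^2 .
\]
The last term is nonnegative. The absolute value of the middle term is at most
\[
w^a|\nabla v|^2+16\,w^{a-2}v^2|\nabla w|^2\le w^a\Gamma(v)+16|\nabla w|^2 .
\]
Since $\cL(w^2)=2|\nabla w|^2$, the function $U=w^av^2+8w^2$ satisfies
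\[
\cL U\ge w^a\Gamma(v)\ge0,\qquad 0\le U\le9w^2,\qquad\|U(t,\cdot)\|_1\le9\|g\|_2^2 .
\]

Take $0\le\psi\in C_c^\infty(0,\infty)$ and $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1=\chi(0)$, and put $\chi_R=\chi(\cdot/R)$. Integration by parts gives
\begin{align*}
\iint\psi\,\chi_R\,\cL U\,d\bmu\,dt
&=\iint(\psi''\chi_R+\psi\,\bL\chi_R)\,U\,d\bmu\,dt\\
&\le9\|g\|_2^2\int_0^\infty\bigl(|\psi''|+R^{-2}\|\bL\chi\|_\infty\,\psi\bigr)\,dt .
\end{align*}
First let $R\to\infty$. Then let $\psi$ run through mollifications of the tent functions $\max\{0,\min(t-1/\ell,\,\ell-t)\}$, $\ell\to\infty$, so that $\psi(t)\to t$ and $\int|\psi''|\le4$. Fatou's lemma, used at both steps, gives $\iint t\,\cL U\,d\bmu\,dt\le36\|g\|_2^2$. The claim now follows from \eqref{Gamma}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
All the operators involved commute with complex conjugation, so we may assume that $f$ is real. Let $\bu$ and $F$ be given by \eqref{system}, and write $f_\eps=P_\eps f\in L^1\cap L^\infty$.

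Suppose that $F(\eps,\cdot)\in L^1$, and let $g=F(\eps,\cdot)^q$. Proposition \ref{maxprinciple} gives
\[
|P_tf_\eps|\le F(t+\eps,\cdot)\le(P_tg)^p .
\]
Hence $\bh_*f_\eps\le C(P_*g)^p$, by Proposition \ref{transfer}. From \eqref{maximal} we conclude that
\begin{equation}\label{estimate}
\|\bh_*f_\eps\|_1+\Bigl\|\sup_{t>\eps}F(t,\cdot)\Bigr\|_1\le C\|g\|_p^p=C\|F(\eps,\cdot)\|_1 .
\end{equation}

\smallskip
\emph{The first inequality.} Assume that $\cR_jf\in L^1$ for all $j$. Then $u_j=-P_t\cR_jf$, and so
\[
\|F(\eps,\cdot)\|_1\le2^n\Bigl(\|f\|_1+\sum_{j=1}^n\|\cR_jf\|_1\Bigr)\qquad(\eps>0).
\]
As $\eps\to0$, we have $e^{t\bL}f_\eps(\x)\to e^{t\bL}f(\x)$ for all $t$ and $\x$, because $f_\eps\to f$ in $L^1$ and $\bh_t$ is bounded. Thus $\bh_*f\le\liminf\bh_*f_\eps$, and the first inequality in \eqref{maineq} follows from \eqref{estimate} and Fatou's lemma.

\smallskip
\emph{The second inequality.} By \eqref{trivial}, it suffices to assume $P_*f\in L^1$ and to show that $\cR_jf\in L^1$ with $\|\cR_jf\|_1\le C\|P_*f\|_1$. We first prove that
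\begin{equation}\label{uniform}
\|\cR_jf_\eps\|_1\le C\|P_*f\|_1\qquad(\eps>0).
\end{equation}
We use a weighted Cauchy--Schwarz inequality, as in the proof of $H^1$--BMO duality in \cite{FS}, whose ideas were carried to the Dunkl setting in \cite{JL}. Here the weight comes from Proposition \ref{majorant}.

We may assume that $f_\eps\ne0$. This time put
\[
g=\Bigl(\sum_{\sigma\in\cG}(P_*f_\eps)\circ\sigma\Bigr)^{1/2},\qquad w=P_tg,\qquad u=P_tf_\eps .
\]
Then $g$ is bounded and invariant, $0<\|g\|_2^2\le2^n\|P_*f\|_1$, and $|u|\le C_1w^2$ by Proposition \ref{majorant}. Let $\varphi\in L^2$ be real with $|\varphi|\le1$, and let $v=P_t\varphi$, so that $|v|\le1$. Plancherel's theorem and $\int_0^\infty te^{-2t|\bxi|}dt=(2|\bxi|)^{-2}$ give
\[
\int(\cR_jf_\eps)\,\varphi\,d\bmu=-4\int_0^\infty\!\!\int t\,D_ju\,D_0v\,d\bmu\,dt .
\]
Consequently,
\[
\Bigl|\int(\cR_jf_\eps)\,\varphi\,d\bmu\Bigr|
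\le4\Bigl(\iint t\,w^{-2}|Du|^2\,d\bmu\,dt\Bigr)^{\frac12}
\Bigl(\iint t\,w^{2}|Dv|^2\,d\bmu\,dt\Bigr)^{\frac12}.
\]
Apply Lemma \ref{Green} to $u/C_1$ with $a=-2$, and to $v$ with $a=2$. It shows that the right side is at most $C\|g\|_2^2$. Taking the supremum over $\varphi$, we obtain \eqref{uniform}.

It remains to let $\eps\to0$. By \eqref{uniform} and \eqref{trivial}, the norms $\|F(\eps,\cdot)\|_1$ are bounded. So $F_*=\sup_{t>0}F(t,\cdot)$ is integrable, by \eqref{estimate} and monotone convergence. Write $\cR_jf_\eps=\beta_\eps F_*$ with $|\beta_\eps|\le1$. Along some sequence $\eps\to0$, the functions $\beta_\eps$ converge weak-$*$ in $L^\infty$. Hence $\cR_jf_\eps$ converges weakly in $L^1$ to a function $r_j$, and $\|r_j\|_1\le C\|P_*f\|_1$. Testing against the bounded functions $\bE(\cdot,-i\bxi)$, we get
\[
\cF r_j(\bxi)=\lim_{\eps\to0}\frac{i\xi_j}{|\bxi|}\,e^{-\eps|\bxi|}\cF f(\bxi)=\frac{i\xi_j}{|\bxi|}\,\cF f(\bxi)\qquad(\bxi\ne0).
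\]
Thus $\cR_jf=r_j\in L^1$, with the required bound.
\end{proof}

\begin{remark}
The argument gives
\[
\|\bh_*f\|_1\le C\Bigl(\|f\|_1+\sum_{j=1}^n\|\cR_jf\|_1\Bigr)\le C'\|P_*f\|_1\le C'\|\bh_*f\|_1 .
\]
So the characterization of $H^1_{\max,\bL}$ by $P_*$, which is an ingredient of the proof in \cite{Dz}, is here a consequence.
\end{remark}

\section{Proof of Theorem \ref{Bessel}}

\begin{proof}[Proof of Theorem \ref{Bessel}]
We follow the reduction in \cite{Dz}. Let $\widetilde f$ be the invariant extension of $f$ to $\R^n$. By the relation between the two heat kernels, $e^{t\bL}\widetilde f$ is the invariant extension of $e^{t\mathbb L}f$. The same then holds for the Poisson semigroups.

On invariant functions $D_j=\partial_j$. Hence $\cR_jP_t\widetilde f$ coincides with $R_je^{-t\sqrt{-\mathbb L}}f$ on $(0,\infty)^n$, and it is odd in $x_j$ and even in the other variables.

Finally, $\cR_j\widetilde f\in L^1$ if and only if $\cR_jP_t\widetilde f$ converges in $L^1$ as $t\to0$. One implication is the strong continuity of $P_t$, and the other follows by taking Dunkl transforms. So each of the norms in \eqref{maineq} for $\widetilde f$ is $2^n$ times the corresponding norm for $f$, and Theorem \ref{main} applies.
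\end{proof}

\end{document}
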